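\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Pb}{\overline{P}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Nm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{algorithm}[lemma]{Algorithm}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{logforms}{Logarithmic Forms}
\newtheorem*{periods}{Periods}
\newtheorem*{model}{Model of Computation}

\title[Computing logarithmic plurigenera]{Computing Logarithmic Plurigenera\\ in Singly Exponential Time}
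\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U \subset \PP^{n}$ be a smooth quasi-projective variety whose closure has arbitrary singularities. We give a randomized algorithm for its $m$-th logarithmic plurigenus. The running time is polynomial in the length of the input and in $(m\delta)^{n}$, where $\delta$ bounds the degree of $U$ and the degrees of its equations. No resolution of singularities is constructed. The algorithm cuts down a space of pluricanonical forms by linear conditions, which it reads off from the periods of a sequence of cyclic covers.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent Let $X \subset \PP^{n}$ be a complex projective variety of dimension $r \geq 1$, and let $U \subset X$ be a smooth dense open subset. Choose a resolution $\pi \colon Y \to X$ which is an isomorphism over $U$ and for which $D = Y \setminus U$ is a simple normal crossing divisor. Iitaka's logarithmic plurigenera \cite{Iit} are the integers
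$$ \Pb_{m}(U) = \dim H^{0}\big(Y, m(K_{Y}+D)\big), \qquad m \geq 1. $$
They depend only on $U$, and their growth defines the logarithmic Kodaira dimension, on which the classification of open varieties rests. When $U = X$ they are the usual plurigenera. Our aim is to compute them efficiently.

Given equations for $Y$ and $D$, one can find $\Pb_{m}(U)$ with Smith's algorithm for global extension modules \cite{Smi}. Smith does not analyze its cost. He points instead to the contrast, discussed by Bayer and Mumford \cite{BM}, between the doubly exponential worst case for Gr\"obner bases and their much better behavior in geometric examples. For $\Pb_{m}(U)$ there is a larger obstacle, because $Y$ is not given. The best published complexity bound that we know for resolution in arbitrary dimension is primitive recursive but not elementary \cite{BGMW}. For surfaces, Beck and Schicho \cite{BS} compute adjoint forms from a formal desingularization. Multiplier ideals, which govern the case $m=1$, can be computed without a resolution by Gr\"obner bases in Weyl algebras \cite{BL,Shi}.

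The case $m=1$ is special because $\Pb_{1}(U)$ is the dimension of a step of the Hodge filtration on $H^{r}(U,\CC)$. There is no such description for $m \geq 2$. For instance, the smooth locus of the surface $x^{2}+y^{3}+z^{7}=0$ has the homology of a $3$-sphere, and yet its logarithmic plurigenera are unbounded. We show that all of them can nevertheless be computed in singly exponential time.

To state the result, set $S = \CC[x_{0},\ldots,x_{n}]$. The input consists of homogeneous polynomials with integer coefficients generating two ideals $I$ and $J$ of $S$. We assume that $I$ is prime, that $X = \Proj(R)$ where $R = S/I$, and that $U = X \setminus V(J)$. Let $\delta \geq 2$ bound the degree of $X$ and the degrees of these generators, and write $H = \pi^{*}\cO_{X}(1)$.

\begin{theorem} \label{main}
There is a randomized algorithm which, given $I$, $J$ and integers $m \geq 1$ and $e \geq 0$, returns the dimension of
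$$ H^{0}\big(Y, m(K_{Y}+D)+eH\big) $$
with probability at least $3/4$. Its running time is bounded by a fixed polynomial in $(m\delta+e)^{n}$ and the length of the input. In particular, taking $e=0$, it computes $\Pb_{m}(U)$.
\end{theorem}

\noindent If the generators have degree at most $d \geq 2$, then B\'ezout's inequality allows $\delta = d^{n}$. Apart from a polynomial in the length of the input, the cost of $\Pb_{m}(U)$ is therefore $m^{O(n)}d^{O(n^{2})}$. It is $(md)^{O(n)}$ when $X$ is a hypersurface or a projective space. The algorithm also finds a basis, whose coefficients are encoded by straight-line programs. For the complement of a smooth hypersurface of degree $d > n$ in $\PP^{n}$, such a basis has $\binom{m(d-n-1)+n}{n}$ elements, so the bound for producing it has the right shape.

The proof has two parts. Call a rational pluricanonical form logarithmic if it has at worst logarithmic poles on every model. The first part finds the logarithmic forms in a given space when $m=1$. It places a singular hypersurface in a generic pencil and detects logarithmic poles through the growth of periods. The ingredients here are classical: the relation between integrability and periods goes back to Varchenko \cite{Var}, we compute the Gauss--Manin connection by the Griffiths--Dwork method \cite{Gri,BLS}, and we saturate a lattice as in \cite{GL,Schu}.

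The second part is the main new point. Let $V$ be a space of $m$-canonical forms, and let $\beta \in V$ be generic. The condition
$$ \sigma^{m}/\beta^{m-1} \text{ is logarithmic} $$
is linear in $\sigma$, since it concerns an ordinary top form on the cover defined by $\beta^{1/m}$. Every logarithmic member of $V$ satisfies this condition. On the other hand, $\beta$ itself violates it unless all of $V$ is logarithmic. Imposing the condition repeatedly, with a new $\beta$ each time, therefore isolates the logarithmic forms. The degrees of the polynomials do not grow from one round to the next. Extracting a root of a general pluricanonical section is a technique of Viehweg \cite{Vie}, and Popa and Schnell \cite{PS} use a related bootstrap to bound regularity. Here the root is taken of a form whose poles are too large, and it is used to remove them.

Theorem~\ref{main} gives the ordinary plurigenera of $Y$ when $X$ has canonical singularities, but not for arbitrary $X$; see example~\ref{ordinary}. We have not derandomized the algorithm, and we have not implemented it.

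Section~1 records the background. Section~2 carries out the two parts just described. Section~3 contains the proof of theorem~\ref{main}, the algorithms, and applications to global extension modules and to varieties of log general type. Section~4 works through four examples.

\section{Preliminaries}

This section fixes the terminology and states the known results that we use.

\begin{logforms}
Let $K$ be the function field of an $r$-dimensional complex variety. An \emph{$m$-canonical form} is an element $\sigma$ of $(\bigwedge^{r}\Omega_{K/\CC})^{\otimes m}$; for $m=1$ we call it a \emph{top form}. If $E$ is a prime divisor on a smooth projective model of $K$, we set
$$ \ell_{E}(\sigma) = \ord_{E}(\sigma)+m. $$
The function $\ell_{E}$ is additive on products of forms. We call $\sigma$ \emph{logarithmic} if $\ell_{E}(\sigma) \geq 0$ for every $E$ on every such model. The logarithmic $m$-canonical forms, including $0$, make up a complex vector space. For a finite product of function fields, the definition is applied to each factor. We need two standard facts \cite[chapter~11]{Iit}.
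\begin{itemize}
\item[(L1)] If $D$ is a simple normal crossing divisor on a smooth projective model $Y$, then every section of $m(K_{Y}+D)$ is logarithmic. Hence these sections are exactly the logarithmic $m$-canonical forms which are regular on $Y \setminus D$.
\item[(L2)] A form is logarithmic if and only if its pullback to a given finite extension of $K$ is logarithmic. Indeed, if $E'$ lies over $E$ with ramification index $\nu$, then $\ell_{E'} = \nu\,\ell_{E}$.
\end{itemize}
\end{logforms}

\begin{periods}
Let $s \geq 2$, and let $\Phi \neq 0$ and $Q$ be forms of degree $N$ in $x_{0},\ldots,x_{s}$ such that $Q$ defines a smooth hypersurface. Put $\Phi_{t} = \Phi - tQ$ and
$$ \Omega = \sum_{i=0}^{s}(-1)^{i}x_{i}\,dx_{0} \wedge \cdots \wedge \widehat{dx_{i}} \wedge \cdots \wedge dx_{s}. $$
For some small $t_{0}>0$, the hypersurface $Z_{t} = V(\Phi_{t})$ is smooth whenever $0 < |t| \leq t_{0}$. Let $\cH$ be the primitive middle de Rham cohomology of this pencil, a vector space over $\CC(t)$ of some dimension $\rho$. The operator $\vartheta = t\,d/dt$ acts on $\cH$ by the Gauss--Manin connection. The \emph{periods} of $\xi \in \cH$ are its integrals over flat families of cycles on a slit disc around $0$.
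\begin{itemize}
\item[(P1)] Every period has a convergent expansion $\sum c_{\alpha,j}\,t^{\alpha}(\log t)^{j}$. Here $0 \leq j < \rho$, the exponents $\alpha$ are rational and bounded below, and each $\exp(2\pi i\alpha)$ is an eigenvalue of the monodromy. These are the regularity and monodromy theorems \cite{De1,Schm}.
\item[(P2)] The $L^{2}$-norm $\|\omega\|$ of a holomorphic top form on $Z_{t}$ agrees with the largest absolute value of its integrals over a fixed flat basis of cycles, up to a factor $O(|\log|t||^{C})$ in each direction, for some constant $C$. This follows by applying Schmid's estimate for flat sections \cite[theorem~6.6]{Schm} to the variation of Hodge structure and to its dual.
\item[(P3)] The space $\cH$ is spanned by the residues of the forms $a\Omega/\Phi_{t}^{j}$ with $\deg a = jN-s-1$ and $1 \leq j \leq s$. If the forms with $j = s+1$ are added to this list, then all linear relations among the residues are generated by
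$$ \frac{(\partial b/\partial x_{i})\,\Omega}{\Phi_{t}^{j}} \equiv \frac{j\,b\,(\partial\Phi_{t}/\partial x_{i})\,\Omega}{\Phi_{t}^{j+1}}, \qquad \deg b = jN-s, \quad 1 \leq j \leq s. $$
This is Griffiths' description of $\cH$ by the Jacobian ring \cite{Gri}.
\end{itemize}
We write $\alpha(\xi)$ for the least exponent occurring in any period of $\xi$, with $\alpha(0) = \infty$. The monodromy is a rational matrix of size $\rho$, and Euler's function satisfies $\varphi(k) \geq \sqrt{k/2}$. Hence every exponent in (P1) has denominator at most $2\rho^{2}$.
\end{periods}

\begin{model}
We first describe our algorithms as computations with complex numbers. A \emph{step} is an arithmetic operation, a test for zero, or a request for a \emph{generic constant}. A generic constant is a complex number transcendental over the field $\Bbbk$ generated by the input and all earlier constants. A generic element of a vector space is a combination of a basis with generic coefficients.

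Suppose that a property of tuples of complex numbers is invariant under the automorphisms of $\CC$ over $\Bbbk$ and holds on a nonempty Zariski open set. Then it holds for every generic tuple, because the open set contains one such tuple and the automorphisms permute them transitively. In particular, Bertini's theorem applies to generic choices, even on a resolution which we never compute.

Polynomials are stored by their coefficients. For polynomials of degree at most $\kappa \geq 2$ in $k$ variables, products and resultants take $\kappa^{O(k)}$ steps. Linear algebra over $\CC(t)$ takes a number of steps polynomial in the size of the matrix and the degrees of its entries.

A computation with integer input can be simulated by a randomized Turing machine with polynomial overhead. To see this, regard the generic constants as indeterminates, and store each number as a quotient of two polynomials over $\ZZ$ computed by a common straight-line program. Each step adds a bounded number of instructions. A test for zero is then a polynomial identity test, which takes randomized polynomial time with exponentially small error \cite{Schw,IM}.
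\end{model}

\section{Linear Conditions for Logarithmic Poles}

We start with top forms on projective space. In the notation of the paragraph on periods, let $Q$ be generic. To a form $a$ of degree $N-s-1$ we attach the top form $\theta_{a} = a\Omega/\Phi$ on $\PP^{s}$ and the residue $\omega_{a} \in \cH$ of $a\Omega/\Phi_{t}$. We do not assume that $\Phi$ is squarefree.

\begin{lemma} \label{growth}
We have $\alpha(\omega_{a}) > -1$ for every $a$. Moreover, $\theta_{a}$ is logarithmic if and only if $\alpha(\omega_{a}) \geq 0$.
\end{lemma}

\begin{proof}
We may assume $a \neq 0$. Put $\phi = \Phi/Q$, and for $0 < c < 1$ consider
$$ \mathcal{I}(c) = \int_{0 < |\phi| < t_{0}} |\phi|^{2c}\,|\theta_{a}|^{2}. $$
We study its convergence in two ways.

First choose a log resolution of $V(\Phi)$ which is an isomorphism over its complement. Let $\sum n_{i}E_{i}$ be the pullback of the divisor of $\Phi$, and set $\ell_{i} = \ell_{E_{i}}(\theta_{a})$. By Bertini's theorem, the pullback of $V(Q)$ is smooth, contains no $E_{i}$, and has normal crossings with $\sum E_{i}$. Let $w$ and $y_{i}$ be local equations for this pullback and for $E_{i}$. The integrand is locally bounded by a multiple of
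$$ |w|^{-2c} \prod_{i} |y_{i}|^{2(cn_{i}+\ell_{i}-1)}, $$
and it is comparable to this function near a general point of each $E_{i}$, where $\phi$ vanishes. Thus
\begin{equation} \label{local}
\mathcal{I}(c) < \infty \quad \Longleftrightarrow \quad cn_{i}+\ell_{i} > 0 \text{ for all } i.
\end{equation}

Next, $\omega_{a}(t)$ is the restriction to $Z_{t}$ of the quotient of $a\Omega/Q = \phi\,\theta_{a}$ by $d\phi$. By Fubini's theorem, $\mathcal{I}(c)$ is a constant multiple of
$$ \int_{0 < |t| < t_{0}} |t|^{2c-2}\,\|\omega_{a}(t)\|^{2}\,|dt|^{2}. $$
By (P1) and (P2), this integral converges if $\alpha(\omega_{a}) > -c$ and diverges if $\alpha(\omega_{a}) < -c$.

It follows that $\alpha(\omega_{a}) \geq 0$ exactly when $\mathcal{I}(c)$ is finite for all $c \in (0,1)$. By (\ref{local}), this means that every $\ell_{i}$ is nonnegative, and by (L1) it means that $\theta_{a}$ is logarithmic. Finally, $a\Omega$ has no poles, so $\ell_{i} \geq 1-n_{i}$. Hence $\mathcal{I}(c)$ is finite for some $c < 1$, and $\alpha(\omega_{a}) \geq -c > -1$.
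\end{proof}

The exponents can be found by linear algebra, without evaluating any integral.

\begin{proposition} \label{projective}
Given $\Phi$, one can compute a basis for the space of forms $a$ such that $\theta_{a}$ is logarithmic in $N^{O(s)}$ steps.
\end{proposition}

\begin{proof}
We may assume $N > s$, since otherwise the space is zero. The presentation (P3) is a matrix of size $N^{O(s)}$ whose entries have degree at most one in $t$. The derivative of $a\Omega/\Phi_{t}^{j}$ is $jaQ\Omega/\Phi_{t}^{j+1}$. So linear algebra gives a basis of $\cH$, the coordinates of the classes $\omega_{a}$, and the matrix of $\vartheta$. By Cramer's rule, their entries have numerators and a common denominator of degree $N^{O(s)}$.

Let $\cO = \CC[t]_{(t)}$, and let $\Lambda \subset \cH$ be the $\cO$-module generated by the elements $\vartheta^{j}\omega_{a}$, where $a$ is a monomial and $0 \leq j < \rho$. Each $\omega_{a}$ satisfies a minimal relation $\vartheta^{k}\omega_{a} = \sum_{j<k}u_{j}\vartheta^{j}\omega_{a}$ with $k \leq \rho$ and $u_{j} \in \CC(t)$. The solutions of this differential equation are the periods of $\omega_{a}$, which have moderate growth. Fuchs' criterion \cite[II.1]{De1} gives $u_{j} \in \cO$. Therefore $\vartheta$ preserves $\Lambda$, and it also preserves $t\Lambda$.

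For a real number $M$, set $\Lambda_{M} = \{\xi \in \Lambda : \alpha(\xi) \geq M\}$. Neither $\vartheta$ nor multiplication by $\cO$ lowers exponents. Thus $\Lambda_{M}$ is stable under $\vartheta$, and lemma~\ref{growth} shows that $\alpha > -1$ on $\Lambda$. In particular, $t\Lambda \subset \Lambda_{0}$. Define
$$ \chi(z) = \prod_{\lambda}(z-\lambda)^{\rho}, $$
where $\lambda$ runs over the rational numbers in $(-1,0)$ with denominator at most $2\rho^{2}$. We claim that
\begin{equation} \label{image}
\Lambda_{0} = \chi(\vartheta)\Lambda + t\Lambda.
\end{equation}
The operator $(\vartheta-\lambda)^{\rho}$ kills the terms of exponent $\lambda$ in (P1). Hence the right side is contained in the left side.

For the other inclusion, we first show that $\Lambda_{M} \subset t\Lambda$ for large $M$. Let $\xi_{1},\ldots,\xi_{k}$ be a basis of $\Lambda$, and choose $k$ flat cycles on which their period matrix has nonzero determinant $\Pi$. If $\xi = \sum u_{i}\xi_{i}$, then Cramer's rule writes $u_{i}\Pi$ as a combination of the periods of $\xi$, with fixed minors as coefficients. Least exponents add under multiplication. So $\xi \in \Lambda_{M}$ forces every $u_{i}$ to vanish at $0$ once $M$ is large. Fix such an $M$, and define $\chi_{+}$ in the same way as $\chi$, using the interval $[0,M)$. Then $\chi_{+}(\vartheta)\Lambda_{0} \subset \Lambda_{M} \subset t\Lambda$. Since $\chi$ and $\chi_{+}$ are coprime, this proves (\ref{image}). The number $M$ plays no role in the computation.

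The generators of $\Lambda$ are the rows of a matrix of size and degree $N^{O(s)}$. Apply Gaussian elimination, always choosing as pivot an entry of least order at $t=0$ among the remaining rows. The multipliers lie in $\cO$, so the result is a basis of $\Lambda$. All intermediate entries are quotients of minors, so their degrees remain $N^{O(s)}$. Express $\vartheta$ and the $\omega_{a}$ in this basis and set $t=0$. By lemma~\ref{growth} and (\ref{image}), the form $\theta_{a}$ is logarithmic if and only if the class of $\omega_{a}$ lies in the image of $\chi(\vartheta)$ on $\Lambda/t\Lambda$. As $\deg\chi \leq 4\rho^{5}$, this linear system can be formed and solved in $N^{O(s)}$ steps.
\end{proof}

Residues transfer this result to hypersurfaces. For the rest of the section, we write $x = (x_{1},\ldots,x_{r})$ and $dx = dx_{1} \wedge \cdots \wedge dx_{r}$.

\begin{corollary} \label{hypersurface}
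Let $F \in \CC[x,w]$ be monic of positive degree in $w$, and let $p \in \CC[x]$ be a nonzero multiple of its discriminant. Suppose that both have degree at most $\kappa$, where $\kappa \geq 2$. In $\kappa^{O(r)}$ steps one can compute polynomials $A_{i} \in \CC[x,w]$ of degree at most $2\kappa$ such that the forms
$$ \frac{A_{i}\,dx}{p\;\partial F/\partial w} $$
span the logarithmic top forms which are regular on $Z = V(F) \setminus V(p)$.
\end{corollary}

\begin{proof}
Set $B = \Aff^{r} \setminus V(p)$. Since $Z$ is \'etale over $B$, it is a smooth closed hypersurface of $B \times \Aff^{1}$. Let $M$ be its complement. The variety $B \times \Aff^{1}$ is affine of dimension $r+1$, so it has no cohomology in degree $r+2$. By the Gysin sequence, the residue map
$$ H^{r+1}(M,\CC) \longrightarrow H^{r}(Z,\CC)(-1) $$
is a surjection of mixed Hodge structures. It is therefore surjective on each step of the Hodge filtration \cite[2.3.5]{De2}. In step $r+1$, the source and the target are the spaces of logarithmic top forms regular on $M$ and on $Z$, respectively \cite[3.2.13]{De2}.

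Let $\Phi$ be $x_{0}$ times the homogenization of $pF$. A logarithmic top form regular on $M$ has at most simple poles along $V(\Phi) \subset \PP^{r+1}$, so it is one of the forms $\theta_{a}$. Proposition~\ref{projective} finds all of them, and we take their residues.
\end{proof}

We now pass to arbitrary $m$. For a nonzero $m$-canonical form $\beta$, define
$$ T(\beta) = \big\{ \sigma : \text{the $m$-canonical form } \sigma^{m}/\beta^{m-1} \text{ is logarithmic} \big\}. $$

\begin{lemma} \label{cut}
Let $V \neq 0$ be a finite-dimensional space of $m$-canonical forms, and let $W$ be its subspace of logarithmic forms. If $\beta \in V$ is generic, then $W \subset T(\beta)$. If moreover $W \neq V$, then $\beta \notin T(\beta)$.
\end{lemma}

\begin{proof}
By definition, $\beta \in T(\beta)$ if and only if $\beta \in W$. This gives the second assertion.

For the first, resolve the linear system defined by $V$. We obtain a smooth projective model $Y'$, a simple normal crossing divisor $D'$, and a divisor $B$ supported on $D'$ such that
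$$ \operatorname{div}(\sigma) = B + M_{\sigma} \qquad \text{for all nonzero } \sigma \in V. $$
Here the effective divisors $M_{\sigma}$ form a linear system without base points, and $B$ need not be effective. By Bertini's theorem, $M_{\beta}$ is smooth or empty, it has no component in common with $D'$, and $D'+M_{\beta}$ has simple normal crossings.

Let $\sigma \in W$ be nonzero, and set $\tau = \sigma^{m}/\beta^{m-1}$. If $E$ is a component of $D'$, then $\ell_{E}(\beta) \leq \ell_{E}(\sigma)$, and so
$$ \ell_{E}(\tau) = m\,\ell_{E}(\sigma) - (m-1)\,\ell_{E}(\beta) \geq \ell_{E}(\sigma) \geq 0. $$
Along a component of $M_{\beta}$, the form $\tau$ has a pole of order at most $m-1$. It has no other poles on $Y'$. Hence $\tau$ is a section of $m(K_{Y'}+D'+M_{\beta})$, and it is logarithmic by (L1).
\end{proof}

Combining the last two results gives the general procedure.

\begin{proposition} \label{core}
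Let $f \in \CC[x,y]$ be irreducible and monic in $y$, and put $K = \CC(x)[y]/(f)$. Let $V$ be a space of $m$-canonical forms on $K$ with a given basis
$$ a_{i}\,(dx/q)^{m}, \qquad a_{i} \in \CC[x,y], \quad 0 \neq q \in \CC[x]. $$
Suppose that $f$, $q$ and the $a_{i}$ have degree at most $\kappa$, where $\kappa \geq 2$. Then a basis for the subspace $W \subset V$ of logarithmic forms can be computed in $(m\kappa)^{O(r)}$ steps.
\end{proposition}

\begin{proof}
Suppose that $V \neq 0$, and let $\beta = b\,(dx/q)^{m}$ be a generic element. The algebra $K' = K[z]/(z^{m}-b)$ is a product of finite extensions of $K$. To $\sigma = a\,(dx/q)^{m}$ we attach the top form
$$ \widetilde{\sigma} = \frac{a\,z\,dx}{b\,q} $$
on $K'$. It depends linearly on $\sigma$, and its $m$-th power is the pullback of $\sigma^{m}/\beta^{m-1}$. By (L2), we have $\sigma \in T(\beta)$ if and only if $\widetilde{\sigma}$ is logarithmic. In particular, $V \cap T(\beta)$ is a linear subspace. We now compute it.

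Let $y_{j}$ run over the roots of $f$ in an algebraic closure of $\CC(x)$, and let $\lambda$ be a generic constant. The resultant
$$ F(x,w) = \prod_{j}\big((w-\lambda y_{j})^{m} - b(x,y_{j})\big) $$
is monic in $w$. Its roots are distinct, because the $y_{j}$ are distinct, the $b(x,y_{j})$ are nonzero, and $\lambda$ is generic. Thus $w \mapsto z+\lambda y$ identifies $\CC(x)[w]/(F)$ with $K'$. Let $p$ be the product of $q$, the norm $\prod_{j}b(x,y_{j})$, and the discriminant of $F$. The degrees of $F$ and $p$ are $(m\kappa)^{O(1)}$.

The coordinate ring of $Z = V(F) \setminus V(p)$ is finite and \'etale over $\CC[x][1/p]$, so it is the integral closure of that ring in $K'$. It therefore contains $y$, $z$, $1/b$ and $1/q$, and every $\widetilde{\sigma}$ is regular on $Z$. Apply corollary~\ref{hypersurface}. We find that $\sigma \in T(\beta)$ if and only if there is a linear combination $A$ of the $A_{i}$ with
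\begin{equation} \label{test}
a\,z\,p\;\frac{\partial F}{\partial w}(x,z+\lambda y) = A(x,z+\lambda y)\,b\,q \quad \text{in } K'.
\end{equation}
The monomials $y^{i}z^{j}$ with $i < \deg_{y}f$ and $j < m$ are a basis of $K'$ over $\CC(x)$. We reduce both sides of (\ref{test}) to this basis, using $f$ and $z^{m}-b$. If the variables $x_{i}$, $y$ and $z$ are given weights $1$, $\kappa$ and $\kappa^{2}$, then reduction does not increase the weighted degree. So (\ref{test}) is a linear system of size $(m\kappa)^{O(r)}$.

Now replace $V$ by $V \cap T(\beta)$, and repeat until $V$ is zero or does not change. By lemma~\ref{cut}, the space always contains $W$, and its dimension drops as long as it differs from $W$. There are at most $1+(\kappa+1)^{r+1}$ rounds. In every round, the numerators are linear combinations of the original $a_{i}$, so the same bound $\kappa$ applies.
\end{proof}

\section{A Method for Computing Logarithmic Plurigenera}

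To apply proposition~\ref{core}, we need a space of forms which contains the desired sections and has no unwanted poles on $U$. We obtain one from two generic projections.

Let $G \in S_{e}$ be generic. By Bertini's theorem, $D+\pi^{*}V(G)$ is a reduced divisor with simple normal crossings. By (L1), division by $G$ identifies $H^{0}\big(Y,m(K_{Y}+D)+eH\big)$ with
$$ W = \big\{ \text{logarithmic $m$-canonical forms } \sigma : G\sigma \text{ is regular on } U \big\}. $$
Choose generic linear forms $l_{0},\ldots,l_{r},y \in S_{1}$ and a generic element $h \in J_{\delta}$. The ring $R$ is finite over $P = \CC[l_{0},\ldots,l_{r}]$, and $y$ generates the extension of fraction fields. Its minimal polynomial $f$ over $P$ is homogeneous of degree $\deg X$. Let $\Delta \in P[y] \subset R$ be the value of $\partial f/\partial y$, and let $\Omega_{l}$ be the form $\Omega$ in the variables $l_{0},\ldots,l_{r}$. Define
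$$ V = \left\{ \frac{a\,\Omega_{l}^{m}}{G\,h^{m}\Delta^{m+1}} : a \in P[y]_{k} \right\}, $$
where $k = e+m\delta+(m+1)(\deg X-1)-m(r+1)$. This value of $k$ makes the quotient homogeneous of degree zero. Let $V'$ be defined in the same way from the same $G$ and a second generic choice $l'$, $y'$, $h'$.

\begin{lemma} \label{ambient}
The space $W$ is the subspace of logarithmic forms in $V \cap V'$.
\end{lemma}

\begin{proof}
Let $\sigma \in W$, and let $E$ be a prime divisor on the normalization of $X$. If $h$ does not vanish on $E$, then $E$ meets $U$, and $G\sigma$ is regular along $E$. In any case, $\ord_{E}(\sigma) \geq -m$. Hence $\ord_{E}(Gh^{m}\sigma) \geq 0$. The order of $\Omega_{l}$ along $E$ is that of the different of the projection to $\PP^{r}$, and the different divides $\Delta$ \cite[III.6]{Ser}. It follows that
$$ g = G\,h^{m}\Delta^{m}\sigma/\Omega_{l}^{m} $$
has no poles on the normalization. So $g$ is integral over $P$. Since $\Delta$ multiplies the integral closure of $P$ into $P[y]$ \cite[III.6]{Ser}, we have $\Delta g \in P[y]$, that is, $\sigma \in V$. The same argument gives $\sigma \in V'$.

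Conversely, let $\sigma \in V \cap V'$. Then $G\sigma$ is regular on $U \setminus V(h\Delta)$ and on $U \setminus V(h'\Delta')$. Fix a point $u$ on each component of $U \cap V(h\Delta)$ before the second choice is made. A general $h'$ does not vanish at $u$. A general projection $l'$ is \'etale at the smooth point $u$, and a general $y'$ separates the points in the fiber through $u$. Thus $y'(u)$ is a simple root of the specialized minimal polynomial, and $\Delta'(u) \neq 0$. Consequently $G\sigma$ is regular outside a subset of codimension at least two in $U$, and so it is regular on $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By the simulation described in section~1, it suffices to find a basis of $W$ in a number of steps polynomial in $(m\delta+e)^{n}$ and the length of the input.

For $j = O(mn\delta+e)$, the dimension $\binom{j+n}{n}$ of $S_{j}$ is $(m\delta+e)^{O(n)}$. We can therefore calculate in $R_{j} = S_{j}/I_{j}$ by linear algebra. The dimension $r$ and the degree of $X$ need not be supplied. Indeed, generic linear forms are algebraically independent in $R$ if there are at most $r+1$ of them, whereas $r+2$ of them first satisfy a relation in degree $\deg X$. The number $r+1$ is also the least number of generic linear forms which, together with $I$, generate $S_{(n+1)d}$, where $d \leq \delta$ is the largest degree of a given generator, taken to be at least $1$; this is Macaulay's bound. So we first find $r$, and we then find $f$ as the first linear dependence among the monomials in $l_{0},\ldots,l_{r},y$.

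In the same way, we find the minimal polynomial $f_{i}$ of each $l'_{i}$ over $P$. On the affine cone over $X$, we have
$$ \frac{\partial l'_{i}}{\partial l_{j}} = -\frac{\partial f_{i}/\partial l_{j}}{\partial f_{i}/\partial l'_{i}} \qquad \text{and} \qquad \Omega_{l'} = \det\left(\frac{\partial l'_{i}}{\partial l_{j}}\right)\Omega_{l}. $$
The second formula holds because $\Omega_{l}$ is the contraction of $dl_{0} \wedge \cdots \wedge dl_{r}$ with the Euler vector field. After clearing denominators, equality between an element of $V$ and an element of $V'$ is a linear equation in $R_{j}$ with $j = O(mn\delta+e)$. Solving it gives a basis of $V \cap V'$.

It remains to put this basis in the shape required by proposition~\ref{core}. Express $G\Delta$ and $h\Delta$ as elements of $P[y]$. Then set $l_{0} = 1$ and $x_{i} = l_{i}$, so that $\Omega_{l} = dx$. Put $v = (G\Delta)(h\Delta)$, and let $q = \Nm(v) \in \CC[x]$ be its norm. The quotient $q/v$ lies in $\CC[x][y]$ by the Cayley--Hamilton theorem, and
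$$ \frac{a\,(dx)^{m}}{G\,h^{m}\Delta^{m+1}} = a\,(G\Delta)^{m-1}\left(\frac{q}{v}\right)^{m}\left(\frac{dx}{q}\right)^{m}. $$
All the polynomials here have degree $(m\delta+e)^{O(1)}$. By lemma~\ref{ambient} and proposition~\ref{core}, a further $(m\delta+e)^{O(r)}$ steps produce a basis of $W$.
\end{proof}

The two procedures are summarized below.

\begin{algorithm} ${\tt logarithmicPart}(m,V)$
\begin{tabbing}
\quad \= \quad \= \kill
{\bf input}: a space $V$ of $m$-canonical forms, as in proposition~\ref{core}. \\
{\bf output}: the subspace of logarithmic forms in $V$. \\
\> {\bf while} $V \neq 0$ {\bf do} \\
\> \> $\beta :=$ a generic element of $V$; \\
\> \> $Z :=$ the hypersurface model of the cover defined by $\beta^{1/m}$; \\
\> \> $L :=$ the logarithmic top forms regular on $Z$, by corollary~\ref{hypersurface}; \\
\> \> $V_{1} := \{\sigma \in V : \widetilde{\sigma} \in L\}$; \\
\> \> {\bf if} $V_{1} = V$ {\bf then return} $V$ {\bf else} $V := V_{1}$; \\
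\> {\bf return} $0$.
\end{tabbing}
\end{algorithm}

\begin{algorithm} ${\tt logPlurigenus}(m,I,J)$
\begin{tabbing}
\quad \= \kill
{\bf input}: an integer $m \geq 1$ and ideals $I$, $J$, as in theorem~\ref{main}. \\
{\bf output}: the integer $\Pb_{m}(U)$. \\
\> $V, V' :=$ the spaces of lemma~\ref{ambient}, with $e = 0$; \\
\> {\bf return} $\dim {\tt logarithmicPart}(m, V \cap V')$.
\end{tabbing}
\end{algorithm}

The twists in theorem~\ref{main} give a module which represents the coherent sheaf $\cP_{m} = \pi_{*}\cO_{Y}\big(m(K_{Y}+D)\big)$. This is the input that the algorithms of \cite{Smi} require.

\begin{corollary}
A presentation of a graded module $N$ representing $\cP_{m}$ can be computed in a number of steps polynomial in $(m\delta)^{n}$ and the length of the input. For every finitely generated graded $R$-module $M$ with associated sheaf $\cM$, and every $i \geq 0$, we have
$$ \Ext^{i}(X;\cM,\cP_{m}) \cong \Ext_{R}^{i}(M_{\geq k},N)_{0} \qquad \text{for all } k \geq m(r+1)-i+1. $$
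\end{corollary}

\begin{proof}
Set $e_{0} = m(r+1)$. The regularity theorem of Popa and Schnell for log canonical pairs \cite[section~1]{PS} states that $\cP_{m}(e_{0})$ is $0$-regular. Hence $N = \bigoplus_{e \geq e_{0}}H^{0}\big(X,\cP_{m}(e)\big)$ is generated in degree $e_{0}$ and has a linear resolution over $S$. It is therefore presented by the kernel of the multiplication map $S_{1} \otimes N_{e_{0}} \to N_{e_{0}+1}$. Compute these two graded pieces as in the proof of theorem~\ref{main}, using the same $l$, $y$ and $h$. The numerators $a$ embed both pieces in $R$ compatibly with multiplication, so linear algebra gives the kernel. The last assertion is \cite[theorem~1]{Smi} for a module with this linear resolution.
\end{proof}

Recall that $U$ is of log general type if $K_{Y}+D$ is big.

\begin{corollary}
For fixed $n$, one can decide whether $U$ is of log general type in randomized time polynomial in the length of the input and the degrees of the generators.
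\end{corollary}

\begin{proof}
By Hacon, McKernan and Xu \cite[theorem~1.3]{HMX}, there is an integer $m$, depending only on $r$, such that $|m(K_{Y}+D)|$ defines a birational map whenever $K_{Y}+D$ is big. For this $m$, bigness is equivalent to the image of the map having dimension $r$. Compute $W$ with $e = 0$. If $W \neq 0$, take $r+1$ generic elements $a_{i}(dx/q)^{m}$ and test whether $d(a_{1}/a_{0}) \wedge \cdots \wedge d(a_{r}/a_{0})$ is nonzero. After $dy$ is eliminated using $df = 0$, this is a test for divisibility by $f$.
\end{proof}

\begin{remark}
Suppose that $X$ is normal with canonical singularities, and let $U$ be its smooth locus. Every pluricanonical form regular on $U$ is then regular on $Y$. In this case, theorem~\ref{main} computes the ordinary plurigenera of $Y$.
\end{remark}

\section{Some Examples}

The first example illustrates lemma~\ref{growth}.

\begin{example}
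Let $\Phi$ define an irreducible singular plane cubic, and let $U$ be its complement. The only candidate for a logarithmic top form is $\theta_{1} = \Omega/\Phi$. If the singularity is a node, the periods of $\omega_{1}$ grow at most like $\log t$, so $\Pb_{1}(U) = 1$. If it is a cusp, the pencil is locally $y^{2} = x^{3}+t$. The integrals of $dx/y$ over the vanishing cycles are multiples of $t^{1/3-1/2}$. Hence $\alpha(\omega_{1}) = -1/6$ and $\Pb_{1}(U) = 0$.
\end{example}

The next example shows that a single cyclic cover does not suffice in proposition~\ref{core}.

\begin{example}
Let $K = \CC(x)$, and let $V_{k}$ be spanned by the forms $x^{j}(dx/x)^{m}$ with $|j| \leq k$. The logarithmic subspace is $V_{0}$. A generic $\beta \in V_{k}$ has $\ell_{0}(\beta) = \ell_{\infty}(\beta) = -k$, and its other zeros are simple. Therefore
$$ V_{k} \cap T(\beta) = V_{\lfloor (1-1/m)k \rfloor}. $$
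For $1 \leq k \leq m$, each round lowers $k$ by exactly one.
\end{example}

\begin{example}
Let $U$ be the surface $x^{2}+y^{3}+z^{7} = 0$ in $\Aff^{3}$ with the origin removed. Give $x$, $y$, $z$ the weights $21$, $14$, $6$. The form $\eta = dx \wedge dy/z^{6}$ generates the canonical bundle and has weight $-1$. Thus the regular $m$-canonical forms are $g\eta^{m}$, where $g$ is a polynomial. The two divisorial valuations defined by the weights show that such a form can be logarithmic only if it has weight zero.

Conversely, a regular form of weight zero can be written as $\tau\,(dt/t)^{m}$. Here $t$ is a rational function of weight one, and $\tau$ is an $m$-canonical form on the quotient $\PP^{1}$ with poles of order at most $m$. It is logarithmic by (L1). We conclude that
$$ 1+\sum_{m \geq 1}\Pb_{m}(U)\,u^{m} = \frac{1-u^{42}}{(1-u^{21})(1-u^{14})(1-u^{6})}. $$
In particular, $\Pb_{1}(U) = 0$, $\Pb_{6}(U) = 1$ and $\Pb_{42}(U) = 2$. Since $U$ retracts onto a Brieskorn homology sphere, $H^{2}(U,\CC)$ is zero. The relevant cohomology classes appear only on the cyclic covers.
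\end{example}

Finally, we show where the method stops.

\begin{example} \label{ordinary}
Let $C$ be the elliptic curve with an automorphism $\zeta$ of order three fixing the origin. Let $X$ be the quotient of $C \times C$ by the diagonal action of $\zeta$, and let $U$ be its smooth locus. The form $(dz_{1} \wedge dz_{2})^{3}$ descends to $U$, and it is logarithmic by (L2). Thus $\Pb_{3}(U) = 1$. However, this form has a simple pole along each of the nine exceptional curves of the minimal resolution, and the third plurigenus of that surface is zero.

The underlying reason is that regularity along $E$ is the condition $\ell_{E} \geq m$. Unlike the condition $\ell_{E} \geq 0$, it cannot be tested on a ramified cover when $m \geq 2$. We do not know whether the ordinary plurigenera of an arbitrary singular variety can be computed in singly exponential time.
\end{example}

\end{document}
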